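\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\vac}{|\emptyset\rangle}
\newcommand{\ep}{e^{\perp}}
\newcommand{\fp}{f^{\perp}}
\newcommand{\hp}{h^{\perp}}
\newcommand{\pp}{\psi^{+,\perp}}
\newcommand{\pn}{\psi^{-,\perp}}
\newcommand{\la}{\lambda}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Regular functions and Bethe ansatz]
{Regular shuffle functions and Bethe ansatz\\ for quantum toroidal $\gl_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
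Feigin, Jimbo, Miwa and Mukhin identified the first Hamiltonian of the XXZ type model of quantum toroidal $\gl_1$ with the projection of a multiplication operator on a shuffle bimodule. We give an elementary proof of their theorem, for a Fock module and for generic tensor products of Fock modules. The universal $R$ matrix is replaced by the computation of one limit at infinity. The proof also determines the values of the twist parameter for which the theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

The quantum toroidal algebra $\E$ of type $\gl_1$ gives rise to an integrable model of XXZ type, whose spaces of states are tensor products of Fock modules. Its first Hamiltonian $H_p$ depends on a twist parameter $p$. This operator appeared in \cite{FKSW} as an integral of motion of the deformed Virasoro algebra, and Bethe equations for the conformal limit of the model were proposed in \cite{L}.

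The Bethe ansatz for $H_p$ was established by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM1}. They consider a shuffle algebra $A$, a bimodule $S(u)$ of symmetric rational functions, and an embedding $\kappa$ of the Fock module $\F(u)$ into $S(u)$. The subspace $J_p\subset S(u)$ is spanned by the $p$-commutators $G*F-p^{|F|}F*G$, where $F\in A$ depends on $|F|\ge1$ variables. Their main theorem \cite[Theorem 5.2]{FJMM1} says that $H_p$ is what remains of multiplication by $\mathrm{const}-\sum_i x_i$ after projecting to $\kappa(\F(u))$ along $J_p$.

The original proof passes through the universal $R$ matrix. One computes the vacuum matrix element of the $L$ operator, embeds $S(u)$ into a completion of a Borel subalgebra, and recognizes $\kappa(v)$ as a matrix element of $L$. The proof also needs the theorem that $A$ is isomorphic to a half of $\E$, an action of $\E$ on $S(u)$, and a filtration of $S(u)$ by specializations along Young diagrams. The purpose of this paper is to give a proof which uses none of these. From the theory of $\E$ we take only the facts needed to state the theorem. The rest consists of limits of rational functions and linear algebra.

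\medskip

The argument goes as follows. Call a function regular if it tends to zero when some of its variables tend to zero, and stays bounded when some of them tend to infinity. A count of zeros shows that the regular functions in $S(u)$ are exactly the functions $\kappa(v)$, and that such a function is determined by its limit as all variables tend to infinity.

We use this to compute $\kappa(\ep_{-n}\vac)$, where $\ep_{-n}$ is a mode of the vertex operator and $\vac$ is the vacuum. There is a natural candidate, which is visibly regular. It has the right limit at infinity because of one defining relation of $\E$, the one for the commutator $[e,f]$. This is the key step, see Lemma \ref{vacuum}. Commuting with the Heisenberg generators extends the formula from $\vac$ to all vectors, and a summation over $n$ then expresses the difference of the two sides of the theorem as an explicit sum of $p$-commutators.

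It remains to see that the projection exists. Any excessive growth of a function at zero or at infinity can be removed by subtracting a $p$-commutator, and a comparison of ranks shows that the regular remainder is unique. In \cite{FJMM1} the existence of the projection for generic $p$ is inferred from the case $p=0$. The spaces involved are infinite dimensional, and we include a full proof.

\medskip

Altogether we prove the following, see Theorems \ref{main} and \ref{main k}.
{\it Let $V$ be a Fock module or a generic tensor product of $k$ Fock modules, and suppose that neither $pq^k$ nor $pq^{-k}$ is a root of unity. Then $\kappa(V)$ is a complement of $J_p$, and the projection of the multiplication operator to $\kappa(V)$ along $J_p$ is $H_p$.}
Here $q$ is the level of a Fock module. Neither restriction on $p$ can be dropped. The Bethe vectors and their eigenvalues are obtained in Theorem \ref{spectrum}.

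As in the statement of \cite[Theorem 5.2]{FJMM1}, the Hamiltonian is given by an explicit formula. Its interpretation as a coefficient of a transfer matrix is a separate result, which we neither use nor reprove. We do not address completeness of the Bethe ansatz.

\medskip

Several ideas are borrowed. The exchange relation in Proposition \ref{exchange} was found in \cite[Lemma 4.1]{FJMM1} as a property of $L$ operators; what is new is its derivation. The summation in Theorem \ref{main} is a closed form of the iteration in \cite{FJMM1}. A description of $\kappa(\F(u))$ by regularity conditions appears in \cite[Proposition 3.6]{FJMM1}, although it is not used there, and we require vanishing at zero for every subset of the variables. The count of zeros adapts the Gordon filtration of \cite{FHHSY}, \cite{Ng1}. Slopes, the growth estimate for commutators, and the removal of leading terms come from the work of Negu\c{t} on shuffle algebras \cite{Ng1}, \cite{Ng2}.

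Other derivations of these Bethe equations are known. The spectra of all transfer matrices were found in \cite{FJMM2} from a $TQ$ relation, using the $R$ matrix and modules over a Borel subalgebra. Bethe eigenfunctions for general quivers were constructed in \cite{AO} by means of stable envelopes and quasimap counts. The affine Yangian was treated in \cite{LV} with the Maulik--Okounkov $R$ matrix. Shuffle bimodules for toroidal algebras of higher rank were studied in \cite{T}.

\medskip

The text is arranged as follows. Section \ref{sec alg} lists the facts about $\E$ that we need. Section \ref{sec sh} introduces the spaces of functions. In Section \ref{sec fock} we study the map $\kappa$ and prove the exchange relation. The main theorem and the Bethe ansatz are in Section \ref{sec bethe}, and tensor products are treated in Section \ref{sec tensor}. The two appendices contain the count of zeros and the construction of the projection.

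\section{Quantum toroidal $\gl_1$}\label{sec alg}

This section fixes notation. Our conventions are those of \cite[Section 2]{FJMM1}.

\subsection{Algebra $\E$}
Let $q,q_1,q_2,q_3\in\C^\times$ satisfy $q_2=q^2$ and $q_1q_2q_3=1$, and assume that $q_1^aq_2^bq_3^c=1$ with integer exponents forces $a=b=c$. Put $\kappa_r=(1-q_1^r)(1-q_2^r)(1-q_3^r)$.

The algebra $\E$ has generators $e_n,f_n$ ($n\in\Z$), $h_r$ ($r\ne0$) and invertible central elements $C,C^\perp$. We set $C=1$. The automorphism of \cite{BS}, \cite{M} provides a second system of generators $\ep_n,\fp_n,\hp_r$, which obey the same defining relations with the roles of the central elements interchanged. Write
\[
\psi^{\pm,\perp}(z)=\sum_{j\ge0}\psi^{\pm,\perp}_{\pm j}z^{\mp j}
=\exp\Bigl(\sum_{r\ge1}\kappa_r\hp_{\pm r}z^{\mp r}\Bigr).
\]
We use only the following relations, in which $r>0$, $s\neq0$ and $n\in\Z$:
\begin{gather}
\ep_0=h_1,\qquad \fp_0=h_{-1},\qquad \hp_{-1}=e_0,\qquad
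[h_{\pm1},e_n]=\mp e_{n\pm1},\label{rel1}\\
[\hp_{-r},\ep_n]=\frac1r\,\ep_{n-r},\qquad
\kappa_1[\fp_0,\ep_{-r}]=\pn_{-r},\label{rel2}\\
[\hp_r,\hp_s]=\delta_{r+s,0}\,\frac{(C^\perp)^r-(C^\perp)^{-r}}{r\kappa_r},\qquad
[\hp_{-r},\hp_{-|s|}]=0.\label{rel3}
\end{gather}
Let $\E_>$ be the subalgebra generated by the $e_n$. The relations give $\ep_{-1}=e_1$, $\ep_{-r-1}=[e_0,\ep_{-r}]$ and $\pn_{-r}=\kappa_1[h_{-1},\ep_{-r}]$. Hence $\ep_{-r}$, $\pn_{-r}$ and $\hp_{-r}$ lie in $\E_>$ for $r>0$.

\subsection{Fock representations}
For $u\in\C^\times$, the Fock module is the space $\F(u)=\C[\hp_{-1},\hp_{-2},\dots]\vac$, graded by $\deg \hp_{-r}=r$. Here $C^\perp=q$ and $\hp_r\vac=0$ for $r>0$. The current $\ep(z)=\sum_n\ep_nz^{-n}$ acts by the vertex operator \cite{FKSW}, \cite{FHHSY}
\begin{equation}\label{VO}
\ep(z)=\gamma(u)
\exp\Bigl(\sum_{r\ge1}\frac{\kappa_r}{1-q_2^r}\hp_{-r}z^r\Bigr)
\exp\Bigl(\sum_{r\ge1}\frac{q^r\kappa_r}{1-q_2^r}\hp_{r}z^{-r}\Bigr),
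\qquad \gamma(u)=\frac{(1-q_2)u}{\kappa_1}.
\end{equation}

\section{Shuffle algebras}\label{sec sh}

It is convenient to regard the shuffle algebra and all its bimodules as parts of one algebra.

\subsection{The spaces $S(\bu)$}
For a collection $\bu=(u_1,\dots,u_k)$ of nonzero numbers, $k\ge0$, put
\[
K=q^k,\qquad \gamma(\bu)=\sum_{l=1}^k\gamma(u_l),\qquad
\phi(\bu,x)=\prod_{l=1}^k\frac{q^{-1}x-qu_l}{x-u_l}.
\]
Let $S(\bu)=\bigoplus_{n\ge0}S(\bu)_n$, where $S(\bu)_n$ consists of the functions
\begin{equation}\label{form}
G(x_1,\dots,x_n)=\frac{f(x_1,\dots,x_n)}{\prod_{i<j}(x_i-x_j)^2\prod_{i,l}(x_i-u_l)}.
\end{equation}
The numerator $f$ is a symmetric Laurent polynomial subject to the wheel conditions: it vanishes when $(x_1,x_2,x_3)=(x,q_ax,q_aq_bx)$ with $a\neq b$, and when $(x_1,x_2)=(u_l,q_2u_l)$. We write $|G|=n$, and $\one$ for the element $1\in S(\bu)_0$. The order of the $u_l$ is immaterial.

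Set $\omega(x,y)=(x-q_1y)(x-q_2y)(x-q_3y)/(x-y)^3$. For $F\in S(\bu)$ and $G\in S(\bu')$ define
\begin{equation}\label{product}
F*G=\sum_{X\sqcup Y}F(X)\,G(Y)\prod_{x\in X}\phi(\bu',x)\prod_{x\in X,\,y\in Y}\omega(y,x).
\end{equation}
The sum runs over all ways to split the variables into sets of sizes $|F|$ and $|G|$.

This product is associative, and $F*G\in S(\bu,\bu')$. Indeed, bring a summand to the form \eqref{form}. Its numerator has simple poles at $x=y$, which cancel in the sum by symmetry, and it contains the factors $y-u_l$ and $q^{-1}x-qu'_l$. A three-term wheel meeting both $X$ and $Y$ contains a pair $y=q_ax$, where $\omega(y,x)=0$. At a pair $(u_l,q_2u_l)$ the numerator vanishes because of $y-u_l$ if the first member is in $Y$, because of $\omega$ if only the second is in $Y$, and because of $F$ otherwise. For $(u'_l,q_2u'_l)$ one uses $q^{-1}x-qu'_l$, $\omega$ and $G$ in the same way.

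For $k=0$ we get an algebra $A=S(\varnothing)$, and every $S(\bu)$ is an $A$ bimodule. These are $Sh_0$ and $Sh_1(\bu)$ of \cite{FJMM1}; multiplication by $n!$ in degree $n$ turns the products used there into \eqref{product}. There is an algebra homomorphism \cite{FT}, \cite{SV}
\[
\sigma:\E_>\to A,\qquad \sigma(e_n)=c\,x^n,\qquad c=\frac{q_3}{(1-q_1)(1-q_3)}.
\]
We need neither its injectivity nor its surjectivity. Multiplication by $\sum_ix_i^{\pm1}$ is a derivation of $A$, so \eqref{rel1} gives
\begin{equation}\label{hecke}
\sigma([h_{\pm1},g])=\mp\Bigl(\sum_i x_i^{\pm1}\Bigr)\sigma(g),\qquad g\in\E_>.
\end{equation}
The multiplication operator of the main theorem is
\begin{equation}\label{h1}
h_1G=\Bigl(\gamma(\bu)-\sum_{i=1}^nx_i\Bigr)G,\qquad G\in S(\bu)_n.
\end{equation}
It is a derivation of the algebra $\bigoplus_\bu S(\bu)$.

\subsection{The subspace $N(\bu)$}
To \emph{scale} a set of variables means to multiply them by $t$, all variables being generic. We say that they tend to zero or to infinity when $t$ does. The factors in \eqref{product} have finite nonzero limits:
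\begin{equation}\label{limits}
\omega(x,y)\to1\quad(x/y\to0,\infty),\qquad
\phi(\bu,0)=K,\qquad \phi(\bu,\infty)=K^{-1}.
\end{equation}

Call $G\in S(\bu)_n$ \emph{regular} if, for every nonempty set of variables, $G$ tends to zero as they tend to zero and is bounded as they tend to infinity. Regular functions form a graded subspace $N(\bu)$, with $N(\bu)_0=\C\one$. By \eqref{limits},
\begin{equation}\label{NN}
N(\bu)*N(\bu')\subset N(\bu,\bu').
\end{equation}

\begin{prop}\label{bound}
Let $k\ge1$, and let $u_l/u_{l'}\notin q_2^\Z$ for $l\ne l'$. Then, coefficientwise,
\[
\sum_{n\ge0}\dim N(\bu)_n\,t^n\le\prod_{m\ge1}(1-t^m)^{-k}.
\]
\end{prop}

For $p\in\C$, $G\in S(\bu)$ and $F\in A_m$ with $m\ge1$, put $\{G,F\}_p=G*F-p^mF*G$. Let $J_p\subset S(\bu)$ be the span of these elements. Call $p$ \emph{admissible} if neither $pK$ nor $p/K$ is a root of unity. In particular, $p=0$ is admissible.

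\begin{prop}\label{split}
If $p$ is admissible, then $S(\bu)=N(\bu)\oplus J_p$.
\end{prop}

The two propositions are proved in Appendices \ref{app gordon} and \ref{app slope}, using only the definitions of this section. We denote by $\pi_p$ the projection to $N(\bu)$ along $J_p$.

\section{The Fock module as a space of regular functions}\label{sec fock}

\subsection{The functions $P_n$ and $E_n$}
For $n\ge1$ define elements of $A_n$ by
\[
P_n=\sigma(\hp_{-n}),\qquad E_n=\sigma(\ep_{-n}).
\]
The $P_n$ commute with each other. Relations \eqref{rel2} and \eqref{hecke} give two identities of functions:
\begin{equation}\label{PE}
E_n=n\Bigl(\sum_ix_i\Bigr)P_n,\qquad
\kappa_1\Bigl(\sum_ix_i^{-1}\Bigr)E_n=\sigma(\pn_{-n}).
\end{equation}

\begin{lem}\label{growth}
\textup{(i)} The function $E_n$ is nonzero and homogeneous of degree $1$. It is bounded when a proper subset of the variables tends to infinity, and it tends to zero when a nonempty subset tends to zero.

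\textup{(ii)} The function $P_n$ is nonzero and homogeneous of degree $0$. It tends to zero when a nonempty proper subset of the variables tends to zero or to infinity.

\textup{(iii)} The products $P_\la=P_{\la_1}*P_{\la_2}*\cdots$, indexed by partitions $\la$, are linearly independent.
\end{lem}

\begin{proof}
We have $E_1=cx$ and $E_{n+1}=[P_1,E_n]$, that is,
\[
E_{n+1}=c\sum_{i=1}^{n+1}E_n(x_1,\dots,\widehat{x_i},\dots,x_{n+1})
\Bigl(\prod_{j\ne i}\omega(x_j,x_i)-\prod_{j\ne i}\omega(x_i,x_j)\Bigr).
\]
Let a proper subset of the variables tend to infinity. By induction, the $i$th term is bounded unless the subset consists of all variables except $x_i$. In that case $E_n=O(t)$ and the bracket is $O(t^{-1})$, so the term is again bounded. The behavior at zero follows by homogeneity. At the point $(1,q_1,\dots,q_1^n)$ the first product survives only for $x_i=q_1^n$, and the second only for $x_i=1$. Thus
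\[
E_{n+1}(1,\dots,q_1^n)=c\,(1-q_1)\prod_{a=1}^n\omega(1,q_1^a)\cdot E_n(1,\dots,q_1^{n-1})\ne0 .
\]
This proves (i). Part (ii) follows from (i) and the first identity in \eqref{PE}.

For (iii), take a nontrivial relation in degree $n$, and choose in it a partition $\mu$ with the largest number of parts. Divide the variables into groups $X_1,X_2,\dots$ of sizes $\mu_1,\mu_2,\dots$, and send the groups to infinity one after another. By (ii) and \eqref{limits}, $P_\la$ tends to zero unless $\la$ refines $\mu$, while $P_\mu$ tends to a positive integer multiple of $\prod_iP_{\mu_i}(X_i)$. This is a contradiction.
\end{proof}

\subsection{The map $\kappa$}
Put $T_rG=P_r*G-q^rG*P_r$. These operators commute. Following \cite{FJMM1}, define a linear map $\kappa:\F(u)\to S(u)$ by
\begin{equation}\label{kappa}
\kappa(\vac)=\one,\qquad \kappa(\hp_{-r}v)=T_r\kappa(v)\quad(r>0).
\end{equation}
For a regular function $G$ put $\ell(G)=\lim_{t\to\infty}G(tx_1,\dots,tx_n)$.

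\begin{prop}\label{iso}
The map $\kappa$ is an isomorphism of $\F(u)$ onto $N(u)$. A function $G\in N(u)$ is determined by $\ell(G)$.
\end{prop}

\begin{proof}
Let $G$ be regular. Then $T_rG$ is bounded at infinity. Let a nonempty set of variables tend to zero. By Lemma \ref{growth}(ii), a summand of $P_r*G$ or $G*P_r$ tends to zero unless this set is exactly the set of arguments of $P_r$. The two exceptional summands cancel in $T_rG$, since $\phi(u,0)=q$. Hence $\kappa(\F(u))\subset N(u)$.

Since $\phi(u,\infty)=q^{-1}$, we have $\ell(T_rG)=q^{-r}P_r*\ell(G)-q^r\ell(G)*P_r$. Therefore
\begin{equation}\label{ellkappa}
\ell\kappa\bigl(\hp_{-\la_1}\hp_{-\la_2}\cdots\vac\bigr)=\prod_i(q^{-\la_i}-q^{\la_i})\cdot P_\la .
\end{equation}
By Lemma \ref{growth}(iii), $\ell\kappa$ is injective. By Proposition \ref{bound}, $\dim N(u)_n\le\dim\F(u)_n$. Both statements follow.
\end{proof}

\subsection{The exchange relation}
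To treat the zero mode together with the others, we adjoin to the algebra $\bigoplus_\bu S(\bu)$ an element $E_0$ with the relations
\[
E_0*G-G*E_0=h_1G .
\]
This is the Ore extension by the derivation \eqref{h1}, and it contains the original algebra. By \eqref{rel2} and \eqref{PE},
\begin{equation}\label{PEcomm}
[P_r,E_n]=\frac1r\,E_{n+r}\qquad(r\ge1,\ n\ge0).
\end{equation}

\begin{lem}\label{vacuum}
For all $n\ge0$ we have $\kappa(\ep_{-n}\vac)=E_n*\one-q^{-n}\,\one*E_n$.
\end{lem}

\begin{proof}
For $n=0$ both sides equal $\gamma(u)\one$. For $n\ge1$ the right hand side is the function
\[
G=E_n(x_1,\dots,x_n)\Bigl(\prod_{i=1}^n\phi(u,x_i)-q^{-n}\Bigr).
\]
When all variables tend to infinity, the bracket is $q^{-n}(1-q_2)u\sum_i(tx_i)^{-1}+O(t^{-2})$. Together with Lemma \ref{growth}(i), this shows that $G$ is regular. By \eqref{PE},
\[
\ell(G)=q^{-n}(1-q_2)u\Bigl(\sum_ix_i^{-1}\Bigr)E_n=q^{-n}\gamma(u)\,\sigma(\pn_{-n}).
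\]
On the other hand, \eqref{VO} and \eqref{ellkappa} give
\[
\ell\kappa\bigl(\ep(z)\vac\bigr)
=\gamma(u)\exp\Bigl(\sum_{r\ge1}\kappa_r\frac{q^{-r}-q^r}{1-q^{2r}}P_rz^r\Bigr)
=\gamma(u)\,\sigma\bigl(\pn(z/q)\bigr).
\]
Thus $G$ and $\kappa(\ep_{-n}\vac)$ have the same limit, and they are equal by Proposition \ref{iso}.
\end{proof}

\begin{prop}\label{exchange}
For all $v\in\F(u)$ and $n\ge0$ we have, with $K=q$,
\begin{equation}\label{ex}
\kappa(\ep_{-n}v)=E_n*\kappa(v)-K^{-n}\sum_{j\ge0}\kappa(\pp_jv)*E_{n+j}.
\end{equation}
\end{prop}

\begin{proof}
Let $B_n(v)$ be the right hand side minus the left hand side. Lemma \ref{vacuum} says that $B_n(\vac)=0$ for all $n$. From \eqref{rel2} and \eqref{PEcomm} we get
\begin{align*}
T_r\kappa(\ep_{-n}v)&=\kappa(\ep_{-n}\hp_{-r}v)+\tfrac1r\,\kappa(\ep_{-n-r}v),\\
T_r\bigl(E_n*\kappa(v)\bigr)&=E_n*\kappa(\hp_{-r}v)+\tfrac1r\,E_{n+r}*\kappa(v),\\
T_r\bigl(\kappa(\pp_jv)*E_{n+j}\bigr)&=\kappa(\hp_{-r}\pp_jv)*E_{n+j}+\tfrac{q^r}r\,\kappa(\pp_jv)*E_{n+r+j}.
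\end{align*}
By \eqref{rel3}, $\hp_{-r}\pp_j=\pp_j\hp_{-r}-\frac{q^r-q^{-r}}{r}\pp_{j-r}$, where $\pp_i=0$ for $i<0$. Substitute this in the last line and sum over $j$. The coefficient $q^r/r$ becomes $q^{-r}/r$, and we obtain
\[
T_rB_n(v)=B_n(\hp_{-r}v)+\tfrac1r\,B_{n+r}(v).
\]
Induction on the degree of $v$ shows that all $B_n$ vanish.
\end{proof}

\section{Bethe ansatz}\label{sec bethe}

In this section $V=\F(u)$, $\bu=(u)$ and $K=q$. We keep the general notation because the proofs apply unchanged in Section \ref{sec tensor}.

\subsection{The Hamiltonian}
Suppose that $\tilde p=p/K$ is not a root of unity. Define
\begin{equation}\label{H}
H_p=\sum_{n\ge0}\ep_{-n}\xi_n,\qquad
\sum_{n\ge0}\xi_nz^{-n}=\exp\Bigl(\sum_{r\ge1}\frac{\kappa_r\,p^r}{1-\tilde p^{\,r}}\,\hp_rz^{-r}\Bigr).
\end{equation}
The first sum is finite on each vector of $V$. For $|\tilde p|<1$ the exponential equals $\prod_{j\ge1}\pp(\tilde p^{-j}K^{-1}z)$. Hence $H_p$ is the operator $\tilde e_0^\perp(p)$ of \cite[Lemma 5.1]{FJMM1}, continued rationally in $p$. The identity $\frac{p^r}{1-\tilde p^r}=p^r+\tilde p^{\,r}\frac{p^r}{1-\tilde p^r}$ gives
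\begin{equation}\label{xi}
\xi_m=p^m\sum_{n+j=m}K^{-n}\pp_j\xi_n .
\end{equation}

\subsection{The Hamiltonian as a projection}

\begin{thm}\label{main}
Let $p$ be admissible. Then $\kappa$ is injective, $S(\bu)=\kappa(V)\oplus J_p$, and
\[
H_pv=\kappa^{-1}\pi_p\bigl(h_1\kappa(v)\bigr)\qquad\text{for all } v\in V .
\]
\end{thm}

\begin{proof}
The first two assertions are Propositions \ref{iso} and \ref{split}. Put $w_m=\sum_{n+j=m}K^{-n}\pp_j\xi_nv$. Then $w_0=v$, and $\xi_mv=p^mw_m$ by \eqref{xi}. Apply \eqref{ex} to the vector $\xi_nv$ and sum over $n\ge0$:
\[
\kappa(H_pv)=\sum_{m\ge0}\bigl(p^mE_m*\kappa(w_m)-\kappa(w_m)*E_m\bigr).
\]
The term with $m=0$ is $h_1\kappa(v)$. Therefore
\begin{equation}\label{identity}
h_1\kappa(v)-\kappa(H_pv)=\sum_{m\ge1}\{\kappa(w_m),E_m\}_p\in J_p .\qedhere
\end{equation}
\end{proof}

The assumption on $p$ is necessary. If $(p/K)^r=1$, then \eqref{H} is undefined. If $(pK)^r=1$, then $\{\one,P_r\}_p=-p^r\kappa(\hp_{-r}\vac)$ is a nonzero element of $\kappa(V)\cap J_p$, so there is no projection.

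\subsection{Bethe vectors}
Let $a_1,\dots,a_n$ be distinct nonzero numbers with $a_i\ne u_l$ and $a_i\ne q_sa_j$ for all $i,j,l,s$. Let $ev_a$ be evaluation at $(a_1,\dots,a_n)$ on $S(\bu)_n$, extended by zero to the other degrees. The Bethe equations are
\begin{equation}\label{BAE}
p\,q^{-k}\prod_{l=1}^k\frac{a_i-q_2u_l}{a_i-u_l}\,
\prod_{j\ne i}\prod_{s=1}^3\frac{a_j-q_sa_i}{a_j-q_s^{-1}a_i}=1,\qquad i=1,\dots,n .
\end{equation}

\begin{thm}\label{spectrum}
Let $p$ be admissible and let $a$ satisfy \eqref{BAE}. Then $ev_a\circ\kappa\in V_n^*$ is a nonzero eigenvector of $H_p$ with eigenvalue $\gamma(\bu)-\sum_ia_i$.
\end{thm}

\begin{proof}
The equations say that $p\,\phi(\bu,a_i)\prod_{j\ne i}\omega(a_j,a_i)/\omega(a_i,a_j)=1$. Multiply them over all $i$ in a subset $X$. The factors with both indices in $X$ cancel, and we get
\[
p^{|X|}\prod_{i\in X}\phi(\bu,a_i)\prod_{i\in X,\,j\notin X}\omega(a_j,a_i)=\prod_{i\in X,\,j\notin X}\omega(a_i,a_j).
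\]
So $p^{|F|}F*G$ and $G*F$ agree at $a$ term by term, and $ev_a(J_p)=0$. Applying $ev_a$ to \eqref{identity} gives the eigenvalue equation.

The numerator $f=\prod_{i\ne j}\prod_s(x_i-q_sx_j)$ satisfies all wheel conditions and is nonzero at $a$. Thus $ev_a\ne0$ on $S(\bu)=\kappa(V)\oplus J_p$, and so $ev_a\circ\kappa\ne0$.
\end{proof}

Whenever $H_p$ has simple spectrum on $V_n$, the same vector is an eigenvector of every operator on $V_n$ commuting with $H_p$. This is how the higher integrals of motion are handled in \cite{FJMM1}.

\section{Tensor products of Fock modules}\label{sec tensor}

Let $V=\F(u_1)\otimes\dots\otimes\F(u_k)$, so that $C^\perp$ acts by $K=q^k$. On a product $V'\otimes V''$ of modules where $C^\perp$ acts by $K'$ and $K''$, the action is given by the coproduct of \cite[Section 2.2]{FJMM1}:
\begin{gather*}
\Delta\hp_{-r}=(K'')^{r}\,\hp_{-r}\otimes1+1\otimes\hp_{-r},\qquad
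\Delta\pp_m=\sum_{i+j=m}(K')^{-j}\,\pp_i\otimes\pp_j,\\
\Delta\ep_{-n}=(K'')^{-n}\sum_{j\ge0}\ep_{-n-j}\otimes\pp_j+1\otimes\ep_{-n}.
\end{gather*}
As is usual for weight functions (cf.\ \cite{TV}), we pass to tensor products by multiplication:
\[
\kappa(v_1\otimes\dots\otimes v_k)=\kappa(v_k)*\dots*\kappa(v_1).
\]
By \eqref{NN}, this function lies in $N(\bu)$.

\begin{lem}\label{tensor rel}
The map $\kappa$ satisfies \eqref{ex} and $\kappa(\hp_{-r}v)=P_r*\kappa(v)-K^r\kappa(v)*P_r$.
\end{lem}

\begin{proof}
Assume both relations for $V'$ and $V''$. Let $v=v'\otimes v''$, $G'=\kappa(v')$, $G''=\kappa(v'')$. Then
\begin{align*}
\kappa(\hp_{-r}v)={}&(K'')^rG''*\bigl(P_r*G'-(K')^rG'*P_r\bigr)
+\bigl(P_r*G''-(K'')^rG''*P_r\bigr)*G',\\
\kappa(\ep_{-n}v)={}&(K'')^{-n}\sum_{j\ge0}\kappa(\pp_jv'')*
\Bigl(E_{n+j}*G'-(K')^{-n-j}\sum_{i\ge0}\kappa(\pp_iv')*E_{n+i+j}\Bigr)\\
&+\Bigl(E_n*G''-(K'')^{-n}\sum_{j\ge0}\kappa(\pp_jv'')*E_{n+j}\Bigr)*G'.
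\end{align*}
The terms in which $P_r$ or $E_{n+j}$ stands in the middle cancel. By the formula for $\Delta\pp_m$, what remains is the required pair of relations with $K=K'K''$.
\end{proof}

In \cite[Section 6]{FJMM1} the map $\kappa$ is defined by $\kappa(\vac)=\one$ and the relations of Lemma \ref{tensor rel}, so it coincides with ours. That section carries the formulas over from the case $k=1$. In those relations and in the Hamiltonian, the letter $q$ there must be read as the level $K$.

We call a condition on $\bu$ generic if it holds outside countably many hypersurfaces.

\begin{prop}\label{iso k}
For generic $\bu$, the map $\kappa$ is an isomorphism of $V$ onto $N(\bu)$.
\end{prop}

\begin{proof}
By Proposition \ref{bound} it suffices to prove injectivity. In each degree the matrix of $\kappa$ is rational in $\bu$. So it is enough to find, for each $n$, one $\bu$ for which $\kappa$ is injective in degrees at most $n$.

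We use induction on $k$. Write $\bu=(u,\bu'')$ with $\bu''$ fixed. The space $N(u)$ consists of the functions $G_u(x)=G(x/u)$ with $G\in N(1)$. For $F\in N(\bu'')_{n-m}$ and $G\in N(1)_m$, consider the limits
\[
\ell_j(F\otimes G)=\lim_{u\to\infty}(F*G_u)(x_1,\dots,x_{n-j},uy_1,\dots,uy_j),\qquad 0\le j\le n .
\]
They exist, because $F$ and $G$ are regular. A summand tends to zero unless all arguments of $G_u$ are among the $uy_i$. Hence $\ell_j(F\otimes G)=0$ for $j<m$, and $\ell_m(F\otimes G)=q^{n-m}F(x)G(y)$. By triangularity, $\bigoplus_j\ell_j$ is injective on $(N(\bu'')\otimes N(1))_n$. Injectivity is an open condition, so the product map is injective on $(N(\bu'')\otimes N(u))_n$ for all large $u$. The same applies in lower degrees.
\end{proof}

The proofs in Section \ref{sec bethe} used only \eqref{ex}, Proposition \ref{split}, and the fact that $\kappa:V\to N(\bu)$ is bijective. We have therefore proved the following.

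\begin{thm}\label{main k}
For generic $\bu$, Theorems \ref{main} and \ref{spectrum} hold for $V=\F(u_1)\otimes\dots\otimes\F(u_k)$, with $K=q^k$.
\end{thm}

\appendix

\section{Gordon filtration}\label{app gordon}

Here we prove Proposition \ref{bound}. Write $N=N(\bu)$. For $G\in N_n$, restrict $m$ variables to a string:
\[
G^{(m)}(y;x)=G(y,q_2y,\dots,q_2^{m-1}y,x_1,\dots,x_{n-m}).
\]
Put $G^{(m)}=0$ if $m>n$. For $m\ge1$ and $0\le s\le k$, let $N^{m,s}$ be the graded subspace of $N$ defined by
\[
G^{(m+1)}=0,\qquad G^{(m)}=O(y^{s-k})\quad(y\to\infty).
\]

Let $G\in N^{m,s}_n$ with $n\ge m$. The restriction of its numerator to the string vanishes on the following distinct hyperplanes:
\begin{itemize}
\item $x_i=q_1q_2^ay$ and $x_i=q_3q_2^ay$ for $1\le a\le m-1$, by the first wheel condition;
\item $q_2^ay=u_l$ for $0\le a\le m-2$, by the second wheel condition;
\item $x_i=q_2^my$ and $x_i=q_2^{-1}y$, because $G^{(m+1)}=0$.
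\end{itemize}
Consequently
\[
G^{(m)}=\frac{R(y;x)}{\prod_l(q_2^{m-1}y-u_l)}
\prod_{i=1}^{n-m}\frac{(x_i-q_2^my)(x_i-q_2^{-1}y)\prod_{a=1}^{m-1}(x_i-q_1q_2^ay)(x_i-q_3q_2^ay)}
{\prod_{a=0}^{m-1}(x_i-q_2^ay)^2},
\]
where $R$ is a Laurent polynomial in $y$ with coefficients of the form \eqref{form} in $x$. Each factor of the product over $i$ has $2m$ zeros and $2m$ poles, so it has finite nonzero limits as $x_i/y\to0,\infty$. Since $G^{(m)}$ vanishes at $y=0$ and is $O(y^{s-k})$ at infinity,
\[
R=R_1(x)\,y+\dots+R_s(x)\,y^s .
\]
In particular $N^{m,0}$ is the space where $G^{(m)}=0$. Thus $N^{1,0}=\C\one$, and $N^{m,0}=N^{m-1,k}$ for $m\ge2$.

Fix a generic $y$. The product over $i$ is generically finite and nonzero on every wheel and every string in the variables $x$, and it does not affect growth in $x$. So all conditions defining $N^{m,s}$ pass from $G$ to $R(y;\cdot)$, and hence to its coefficients. For $s\ge1$ we obtain a linear map
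\[
N^{m,s}_n\to N^{m,s}_{n-m},\qquad G\mapsto R_s,
\]
with kernel $N_n^{m,s-1}$. The generating series of dimensions of $N^{m,s}$ is therefore at most $(1-t^m)^{-1}$ times that of $N^{m,s-1}$. Since $N_n^{m,k}=N_n$ for $m\ge n$, the proposition follows. \qed

\section{Slope filtration}\label{app slope}

Here we prove Proposition \ref{split}. Write $S=S(\bu)$ and $N=N(\bu)$. Fix $n_0\geq1$; throughout, we consider only degrees at most $n_0$. A \emph{slope} is a fraction with denominator at most $n_0$. All intervals have irrational endpoints.

Let $\deg_jG$ and $\ord_jG$ be the degree in $t$ and the order at $t=0$ of $G$ with $j$ variables scaled. For $I=[a,b]$, let $S^I\subset S$ and $A^I\subset A$ be defined by
\[
\ord_jG\ge aj,\qquad \deg_jG\le bj\qquad(1\le j\le|G|).
\]
These spaces are finite dimensional, and they exhaust $S$ and $A$ as $I$ grows. By \eqref{limits}, $A^I$ is an algebra and $S^I$ is an $A^I$ bimodule. Let $A_+^I$ be the part of $A^I$ of positive degree. For $I_0=[\epsilon,\epsilon]$ with $0<\epsilon<1/n_0$, we have $S^{I_0}=N$ and $A^{I_0}=\C$.

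\begin{lem}\label{step}
Let $I=[a,b]$. Let $I'$ be an adjacent interval, $[b,b']$ or $[a',a]$, which contains exactly one slope $\mu$. For admissible $p$, the map
\[
S^I\oplus\bigl(S^I\otimes A_+^{I'}\bigr)\to S^{I\cup I'},\qquad
(G_0,\,G\otimes F)\mapsto G_0+\{G,F\}_p,
\]
is bijective.
\end{lem}

\begin{proof}
Suppose $I'=[b,b']$. A function $G\in S_n^{I\cup I'}$ has $\deg_jG\le\mu j$ for all $j\geq1$, and it lies in $S^I$ exactly when all these inequalities are strict. The space $A_m^{I'}$ consists of the functions $F\in A_m$ which are homogeneous of degree $\mu m$ and have $\deg_jF\le\mu j$ for all $j$. Put
\[
L_mG=\lim_{t\to+\infty}t^{-\mu m}G(x_1,\dots,x_{n-m},ty_1,\dots,ty_m),\qquad
U_m=\bigcap_{m'>m}\ker L_{m'} .
\]
Then $S_n^I=U_0\subset U_1\subset\dots\subset U_n=S_n^{I\cup I'}$, and $L_m$ is injective on $U_m/U_{m-1}$.

We claim that $L_m(U_m)\subset S^I_{n-m}\otimes A_m^{I'}$. Write $G=f/D$ as in \eqref{form}. Then $L_mG=f'/D'$, where $f'$ is a homogeneous component of $f$ with respect to $y$, and $D'$ is the top component of $D$:
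\[
D'=\prod_{i<j}(x_i-x_j)^2\prod_{i,l}(x_i-u_l)\prod_{i<j}(y_i-y_j)^2\prod_iy_i^{2(n-m)+k}.
\]
The wheel conditions in $x$, and the three-term wheel conditions in $y$, hold for each such component of $f$. So $L_mG\in S_{n-m}\otimes A_m$, and it is homogeneous of degree $\mu m$ in $y$.

The polynomials $D$ and $D'$ have equal degrees when we scale some of the $y_i$, or all the $y_i$ and some of the $x_i$. They have equal orders when we scale some of the $x_i$. Every monomial of $f'$ occurs in $f$. Hence, for $G\in U_m$ and $j\ge1$,
\begin{gather*}
\deg^y_jL_mG\le\deg_jG\le\mu j,\qquad \ord_j^xL_mG\ge\ord_jG\ge aj,\\
\mu m+\deg_j^xL_mG\le\deg_{m+j}G<\mu(m+j),
\end{gather*}
where the superscript indicates the group of variables. This proves the claim.

Now let $G\in S^I_{n-m}$ and $F\in A_m^{I'}$. A summand of $G*F$ or $F*G$ with $i$ arguments of $G$ and $j$ arguments of $F$ scaled has degree at most $bi+\mu j$. This is less than $\mu(i+j)$ unless $i=0$. Hence $\{G,F\}_p\in U_m$, and by \eqref{limits}
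\[
L_m\{G,F\}_p=(1-p^mK^{-m})\,G(x)F(y).
\]
The scalar is nonzero. So $S^I_{n-m}\otimes A_m^{I'}$ maps isomorphically onto $U_m/U_{m-1}$ for each $m\ge1$, and the lemma follows.

If $I'=[a',a]$, interchange zero with infinity and $\ord$ with $\deg$, reversing the inequalities. The scalar becomes $1-p^mK^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Enlarge $I_0$ one slope at a time, and let $I$ be any interval so obtained. Let $J_p^I$ be the span of the elements $\{G,F\}_p$ with $G\in S^I$ and $F\in A^I_+$. Lemma \ref{step} gives, by induction,
\begin{equation}\label{span}
S^I=N+J_p^I .
\end{equation}
For $p=0$, the lemma says that the product $S^I\otimes A^{I'}\to S^{I\cup I'}$ is bijective. This includes the case $k=0$, where $S=A$. By induction again, the product gives an isomorphism
\begin{equation}\label{free}
N\otimes A^I\simeq S^I .
\end{equation}

Fix a degree $n$. Let $W=(S^I\otimes A_+^I)_n$, and define $b_p:W\to S_n^I$ by $b_p(G\otimes F)=\{G,F\}_p$. Its image is $(J_p^I)_n$. We show that for every $p\in\C$,
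\begin{equation}\label{rank}
\operatorname{rank}b_p\le\dim(N\otimes A^I_+)_n=\dim S_n^I-\dim N_n .
\end{equation}
The equality is \eqref{free}. By associativity, $b_p$ kills the twisted Hochschild boundaries
\[
G\otimes(F*F')-(G*F)\otimes F'-p^{|F'|}(F'*G)\otimes F,\qquad G\in S^I,\quad F,F'\in A^I_+ .
\]
At $p=0$ these elements and $(N\otimes A_+^I)_n$ together span $W$, by \eqref{free}. They depend polynomially on $p$, and $W$ is finite dimensional, so the same holds for all but finitely many $p$. For such $p$ we get \eqref{rank}. An upper bound on the rank is a closed condition, so \eqref{rank} holds for all $p$.

By \eqref{rank}, the sum \eqref{span} is direct. Taking the union over $I$ proves the proposition in degrees at most $n_0$, and $n_0$ is arbitrary.
\end{proof}

\end{document}
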